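\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\bfA{\mathbf{A}}
\def\calO{\mathcal{O}}
\def\calK{\mathcal{K}}
\def\scrA{\mathscr{A}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\Mod{\mathrm{mod}}
\def\rad{\mathrm{rad}}
\def\inc{\mathrm{inc}}
\def\tr{\mathrm{tr}}
\def\Zuc{\mathrm{Zuc}}
\def\op{\mathrm{op}}

\title{Rigidity of functors and Koszul duality\\ in the affine category O}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maksimau proved that the functors $E$ and $F$ on the subcategory $\bfA$ of the parabolic category $\calO$ of affine $\mathfrak{gl}_N$ at level $-N-e$ factor through level $-N-e-1$. He deduced that they are Koszul dual to Zuckerman functors. We give a short proof of both results.

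The main step is an application of Nakayama's lemma, which shows that certain exact functors between deformed blocks are determined by their action on Grothendieck groups. It gives the factorization for all $e\geqslant 2$ and on the whole category $\calO$, as Maksimau conjectured. It also gives the graded lifts of the functors.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $e\geqslant 2$ and a composition $\nu=(\nu_1,\dots,\nu_l)$ of $N$. Write $O^\nu_{-e}$ for the category $\calO$ of $\widehat{\mathfrak{gl}}_N$ of level $-N-e$ and parabolic type $\nu$. The Kazhdan--Lusztig tensor product gives biadjoint endofunctors $E_k,F_k$ of this category, for $k\in[0,e-1]$. Inside it lie the categories $\bfA^\nu[\alpha]$ of \cite{RSVV}, which model the weight spaces of a Fock space. They are indexed by the positive cone $Q_e^+$ of the root lattice of affine $\mathfrak{sl}_e$. The functor $F_k$ restricts to $\bfA^\nu[\alpha]\to\bfA^\nu[\alpha+\alpha_k]$, and the left adjoint of this restriction is again called $E_k$.

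By \cite{SVV}, the category $\bfA^\nu[\alpha]$ is Koszul, and its dual $\bfA_+[\alpha]$ is a Serre quotient of a parabolic category $\calO$ of positive level. Maksimau \cite{M1} showed that Koszul duality turns $F_k$ and $E_k$ into Zuckerman functors $\Zuc_k^+$ and $\Zuc_k^-$, provided that $e>2$ and $\nu_r>|\alpha|$ for all $r$. Here $|\alpha|$ is the height of $\alpha$. The finite type analogue is due to Ryom-Hansen \cite{RH}, with a second proof in \cite{MOS}. Our purpose is to give a simpler proof of Maksimau's theorem.

We keep his idea of factoring $F_k$ through the next level. A bar will indicate that $e$ is replaced by $e+1$. For fixed $k$, a theorem of Fiebig gives an equivalence $\theta$ from $O^\nu_{-e}$ to a sum of blocks of level $-N-e-1$, see Section \ref{s:level}. Let $\phi\colon Q_e\to Q_{e+1}$ be the linear map that sends $\alpha_i$ to $\overline\alpha_i$ if $i<k$, to $\overline\alpha_k+\overline\alpha_{k+1}$ if $i=k$, and to $\overline\alpha_{i+1}$ if $i>k$.

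\begin{thm}\label{t:dec}
On the category $O^\nu_{-e}$ there are isomorphisms of functors
$$
\theta F_k\simeq\overline F_{k+1}\overline F_k\theta,\qquad
\theta E_k\simeq\overline E_k\overline E_{k+1}\theta .
$$
Moreover, there is $\beta\in Q^+_{e+1}$ such that $\theta$ restricts to an equivalence $\bfA^\nu[\alpha]\to\overline\bfA^\nu[\beta+\phi(\alpha)]$ for every $\alpha\in Q_e^+$.
\end{thm}

This contains \cite[Thm.~1.2]{M1} and proves \cite[Conj.~1.1]{M1}. The next statement contains the duality theorems of \cite[Secs.~4.10, 4.11]{M1}. For the normalization of the shifts, see Remark \ref{r:shift}.

\begin{thm}\label{t:main}
Let $k\in[0,e-1]$ and $\alpha\in Q_e^+$. The Koszul duals of $\bfA^\nu[\alpha]$ and $\bfA^\nu[\alpha+\alpha_k]$ can be identified with $\bfA_+[\alpha]$ and $\bfA_+[\alpha+\alpha_k]$ so that the following holds.

$(a)$ The functor $F_k\colon\bfA^\nu[\alpha]\to\bfA^\nu[\alpha+\alpha_k]$ has a graded lift that is Koszul dual to $\Zuc_k^+$.

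$(b)$ If $k\ne0$, or if $\nu_r>|\alpha|$ for all $r$, then $E_k\colon\bfA^\nu[\alpha+\alpha_k]\to\bfA^\nu[\alpha]$ has a graded lift that is Koszul dual to $\Zuc_k^-$.
\end{thm}

The isomorphisms of Theorem \ref{t:dec} are evident on Grothendieck groups. In finite type this would suffice, by the classification of projective functors \cite{BG}. Stroppel \cite{Str} has extended that classification to the functors built from wall-crossings on regular Kac--Moody blocks, but $F_k$ is not defined in this way. The proof in \cite{M1} therefore takes a longer road. It constructs a second categorical action by means of \cite{M2}, and compares both actions with the category $\calO$ of a rational Cherednik algebra through highest weight covers of Hecke algebras.

We show that the computation in the Grothendieck group is enough after all (Proposition \ref{p:rigid}). As in the work of Soergel \cite{Soe}, Fiebig \cite{F2} and Stroppel, we evaluate a functor on the deformed antidominant projective module. The new observation is that the resulting bimodule is cyclic. Over the fraction field the categories are semisimple, so our two functors are isomorphic there. The isomorphism that matches two cyclic generators then has no poles.

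The same proposition shows that the two factors of $F_k$ commute with the automorphisms that define the gradings. Hence they have graded lifts. This replaces the computation of centers, the cohomology of Schubert varieties and the graded multiplicities used in \cite{M1}. The case $k=0$ is handled together with the others.

Apart from standard facts on Verma modules, highest weight categories and Koszul rings, we quote three things: the construction of $E_k$ and $F_k$, Fiebig's equivalence, and the Koszul grading and Koszul dual of a single block. For $k=0$ in Theorem \ref{t:main}$(b)$ we also quote from \cite{RSVV} that the two adjoints of $F_k$ agree. Each of these is also an input of \cite{M1}. No result of \cite{M1} or \cite{M2} is used.

Section \ref{s:O} contains the rigidity statement and the proof of Theorem \ref{t:dec}. Graded lifts are constructed in Section \ref{s:gr}. Theorem \ref{t:main} is proved in Section \ref{s:K}, in a form that applies to arbitrarily large truncations of $O^\nu_{-e}$.

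\section{The category $O$}\label{s:O}

We assume $N\geqslant2$, since for $N=1$ each block is the category of vector spaces. We write $\Mod(A)$ for the category of finitely generated left $A$-modules. An \emph{ideal} of a poset is a downward closed subset.

\subsection{Blocks and truncations}

For $\lambda\in\bbZ^N$ let $\Delta^\lambda$, $\nabla^\lambda$, $L^\lambda$ be the Verma, dual Verma and simple modules of level $-N-e$ and highest weight $\lambda-\rho$, where $\rho=(0,-1,\dots,1-N)$. Our Verma modules are never parabolic. Let $\epsilon_1,\dots,\epsilon_N$ be the standard basis of $\bbZ^N$.

The affine Weyl group $W$ acts on $\bbZ^N$. It is generated by the permutations and the translations by $e(\epsilon_r-\epsilon_{r'})$. An orbit $\Lambda$ is determined by the sum of the entries and the multiset of their residues modulo $e$. It contains a unique \emph{antidominant} weight $o$, that is, one with $o_1\leqslant\dots\leqslant o_N\leqslant o_1+e$. The stabilizer $W_\Lambda$ of $o$ is a finite standard parabolic subgroup. For $\lambda\in\Lambda$ let $w_\lambda$ be the shortest element with $w_\lambda(o)=\lambda$. We order $\Lambda$ by the Bruhat order on the $w_\lambda$.

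The block $O_\Lambda$ consists of the finite length modules in $\calO$ with composition factors $L^\lambda$, $\lambda\in\Lambda$. For a finite ideal $\Gamma\subset\Lambda$, the $L^\lambda$ with $\lambda\in\Gamma$ generate a Serre subcategory $O[\Gamma]$. It is a highest weight category with standard objects $\Delta^\lambda$.

For $X\subset\bbZ^N$ let $X^\nu$ be the set of weights in $X$ that decrease strictly along each of the consecutive segments of lengths $\nu_1,\dots,\nu_l$. The parabolic categories $O^\nu_\Lambda$ and $O^\nu[\Gamma]$ are the Serre subcategories attached to $\Lambda^\nu$ and $\Gamma^\nu$. We have $O^\nu_{-e}=\bigoplus_\Lambda O^\nu_\Lambda$.

The following facts are standard, see \cite{KK} and \cite[Sec.~3]{F2}.

\begin{prop}\label{p:verma}
If $\lambda\leqslant\lambda'$ then $\Delta^\lambda$ embeds in $\Delta^{\lambda'}$. We have $L^o=\Delta^o=\nabla^o$. For each $\lambda\in\Lambda$, the module $L^o$ is the socle of $\Delta^\lambda$ and the head of $\nabla^\lambda$, and $[\Delta^\lambda:L^o]=1$. \qed
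\end{prop}

In particular, the head of a tilting module in $O_\Lambda$ is a sum of copies of $L^o$.

\subsection{Deformations}

Put $R=\bbC[[t]]$ and $K=\bbC((t))$, and write $KM=K\otimes_RM$. Fix a very general affine weight $\omega$, and deform all highest weights by $et\omega$. This gives a highest weight category $O_R[\Gamma]=\Mod(A_R)$ over $R$, see \cite[Sec.~2]{F2} and \cite[Sec.~5]{RSVV}. The algebra $A_R$ is free of finite rank over $R$, and the modules killed by $t$ form $O[\Gamma]$. The algebra $KA_R$ is split semisimple. Its simple modules are the Verma modules $\Delta_K^\lambda$, $\lambda\in\Gamma$.

We call an exact functor between two blocks \emph{deformable} if each of its restrictions $O[\Gamma]\to O[\Gamma']$ extends to an exact $R$-linear functor $O_R[\Gamma]\to O_R[\Gamma']$. The two blocks may have different levels. A composition of deformable functors is deformable.

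\subsection{The functors $E$ and $F$}

\begin{prop}[{\cite[Sec.~5.4]{RSVV}}]\label{p:EF}
The endofunctors $E_i$, $F_i$ of $\bigoplus_\Lambda O_\Lambda$ are exact, biadjoint and deformable, and they preserve $O^\nu_{-e}$. The modules $F_i\Delta^\lambda$ and $E_i\Delta^\lambda$ have Verma flags, and
$$
[F_i\Delta^\lambda]=\sum_{r:\ \lambda_r\equiv i}[\Delta^{\lambda+\epsilon_r}],\qquad
[E_i\Delta^\lambda]=\sum_{r:\ \lambda_r\equiv i+1}[\Delta^{\lambda-\epsilon_r}],
$$
where the congruences are modulo $e$. \qed
\end{prop}

In \cite{RSVV} the deformed functors are exact functors on modules with a Verma flag over a two-dimensional analytic local ring, and they commute with passage to the residue field. To get the form stated here, evaluate such a functor on a projective generator. The result is a bimodule that is free over the base ring. Its reduction is projective as a right module, so it is itself projective as a right module. Its restriction to a formal line gives the required exact functor over $R$.

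A module $M$ has a dual Verma flag if and only if $\Ext^1(\Delta^\lambda,M)=0$ for all $\lambda$. By adjunction, $E_i$ and $F_i$ preserve such modules. Hence they preserve tilting modules.

\subsection{The change of level}\label{s:level}

Fix $k\in[0,e-1]$. Let $\Upsilon$ be the increasing bijection from $\bbZ$ to the set of integers not congruent to $k+1$ modulo $e+1$, normalized by $\Upsilon(0)=0$. Thus $\Upsilon(x+1)-\Upsilon(x)$ is $2$ if $x\equiv k$ modulo $e$, and is $1$ otherwise. We apply $\Upsilon$ to weights entry by entry. It intertwines the actions of $W$ for $e$ and $e+1$, and it preserves antidominance and stabilizers. Fiebig's theorem therefore applies.

\begin{prop}[{\cite[Thm.~11]{F2}, \cite[Prop.~5.24]{RSVV}}]
There is an equivalence $\theta\colon O_\Lambda\to\overline O_{\Upsilon(\Lambda)}$ with $\theta(\Delta^\lambda)\simeq\Delta^{\Upsilon(\lambda)}$. Both $\theta$ and $\theta^{-1}$ are deformable. \qed
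\end{prop}

Since $\Upsilon$ is strictly increasing, $\theta$ identifies the parabolic subcategories.

\subsection{Rigidity}

In this subsection $\Gamma$ and $\Gamma'$ are nonempty finite ideals in any two orbits.

\begin{prop}\label{p:rigid}
Let $\Phi_1,\Phi_2\colon O_R[\Gamma]\to O_R[\Gamma']$ be exact $R$-linear functors. Assume that
\begin{itemize}
\item[$(a)$] both send tilting modules of $O[\Gamma]$ to tilting modules of $O[\Gamma']$;
\item[$(b)$] there is an integer $m$ such that, for each $\lambda\in\Gamma$, the classes $[\Phi_1\Delta^\lambda]$ and $[\Phi_2\Delta^\lambda]$ are equal, and are the sum of the classes of $m$ distinct Verma modules.
\end{itemize}
Then $\Phi_1\simeq\Phi_2$.
\end{prop}

\begin{proof}
Let $L$, $L'$ be the antidominant simple modules, and let $P$, $P'$ be their projective covers in $O_R[\Gamma]$, $O_R[\Gamma']$. By BGG reciprocity and Proposition \ref{p:verma}, we have $KP\simeq\bigoplus_{\lambda\in\Gamma}\Delta_K^\lambda$, and likewise for $P'$. So the local rings $Z=\End(P)$ and $Z'=\End(P')$ are commutative. Consider the $(Z,Z')$-bimodules
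$$
H_i=\Hom(P',\Phi_iP),\qquad i=1,2.
$$
Being exact and $R$-linear, $\Phi_i$ preserves torsion-free modules and commutes with reduction modulo $t$. In particular $H_i\subset KH_i$.

\smallskip
\emph{Step 1. The bimodule $H_i$ is cyclic.}
Generators of the maximal ideal $\mathfrak n$ of $Z$ give an exact sequence $P^{\oplus n}\to P\to P_0\to0$. The module $P_0$ is killed by $t$. Applying the exact functors $\Hom(P,\bullet)$ and $\Hom(P',\Phi_i\bullet)$, we get
$$
\Hom(P,P_0)=Z/\mathfrak n=\bbC,\qquad \Hom(P',\Phi_iP_0)=H_i/\mathfrak nH_i .
$$
By the first equality, $L$ does not occur in the kernel of $P_0\to L$. We also have $[\Phi_iM:L']=m[M:L]$ for all $M\in O[\Gamma]$, because $(b)$ gives this for Verma modules. Therefore
$$
H_i/\mathfrak nH_i=\Hom(P',\Phi_iL).
$$
The module $L$ is tilting, hence so is $\Phi_iL$. The head of $\Phi_iL$ is thus a sum of copies of $L'$. As $L'$ is a dual Verma module, the number of copies is a multiplicity in a Verma flag of $\Phi_iL$. By $(b)$ it is at most one. So $\Phi_iL$ is a quotient of $P'$, and $H_i/\mathfrak nH_i$ is a quotient of $Z'$. Nakayama's lemma over $Z$ gives $h_i\in H_i$ with $H_i=Zh_iZ'$.

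\smallskip
\emph{Step 2. An isomorphism over $K$.}
We have
$$
KH_i=\bigoplus_{\lambda\in\Gamma,\ \lambda'\in\Gamma'}H_i(\lambda,\lambda'),\qquad
H_i(\lambda,\lambda')=\Hom(\Delta_K^{\lambda'},\Phi_i\Delta_K^\lambda).
$$
By $(b)$, the spaces $H_1(\lambda,\lambda')$ and $H_2(\lambda,\lambda')$ have the same dimension, which is $0$ or $1$. The rings $Z$ and $Z'$ preserve each summand, so $h_i$ has a nonzero component in each nonzero summand. By semisimplicity, a morphism $K\Phi_1\to K\Phi_2$ is the same thing as a family of linear maps $H_1(\lambda,\lambda')\to H_2(\lambda,\lambda')$. Hence there is an isomorphism $\gamma\colon K\Phi_1\to K\Phi_2$ with $\gamma_P\circ h_1=h_2$. By naturality, $\gamma_P\circ H_1=H_2$.

\smallskip
\emph{Step 3. The isomorphism $\gamma$ is defined over $R$.}
Let $U\in O_R[\Gamma]$ be tilting. The reductions of $U$ and $\Phi_iU$ are tilting. Hence there is a surjection $P^{\oplus n}\to U$, and $\Phi_iU$ is the sum of the images of the maps $P'\to\Phi_iU$. Each of these maps lifts to $\Phi_iP^{\oplus n}$. So
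$$
\Phi_iU=\sum_{f\colon P\to U}\ \sum_{h\in H_i}\mathrm{Im}\bigl(\Phi_i(f)\circ h\bigr).
$$
Step 2 now gives $\gamma_U(\Phi_1U)=\Phi_2U$.

Finally, let $M\in O_R[\Gamma]$ be projective. Like every standardly filtered object, it embeds in a tilting object $U$ with standardly filtered cokernel, see \cite[Sec.~2.3]{RSVV}. Since $\Phi_i(U/M)$ is torsion-free, we have $\Phi_iM=\Phi_iU\cap K\Phi_iM$. Thus $\gamma_M(\Phi_1M)=\Phi_2M$. The exact functors $\Phi_1$, $\Phi_2$ are isomorphic on projective modules, so they are isomorphic.
\end{proof}

\subsection{The category $\bfA$}\label{s:A}

Put $\rho_\nu=(\nu_1,\dots,2,1,\ \dots,\ \nu_l,\dots,2,1)$. Define the \emph{content} $c\colon\bbZ^N\to Q_e$ by
$$
c(\rho_\nu)=0,\qquad c(\lambda+\epsilon_r)=c(\lambda)+\alpha_{\lambda_r\bmod e}.
$$
Its nonempty fibres are the $W$-orbits. A reflection that lowers a weight replaces two entries by two integers lying between them. Hence, in any orbit, the weights whose entries all exceed a given integer form a finite ideal.

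Let $\Gamma_\alpha$ be the ideal of weights of content $\alpha$ with positive entries. Subtracting $\rho_\nu$ identifies $\Gamma_\alpha^\nu$ with the set of $l$-partitions of residue $\alpha$ whose $r$th component has at most $\nu_r$ rows. Thus the category of \cite{RSVV,M1} is
$$
\bfA^\nu[\alpha]=O^\nu[\Gamma_\alpha].
$$

\subsection{Proof of Theorem \ref{t:dec}}

Fix an orbit $\Lambda$. Its weights all have the same number $m$ of entries congruent to $k$. If $m=0$, then $F_k$ and $\overline F_k\theta$ vanish on $O_\Lambda$. Otherwise consider the functors
$$
\Phi_1=\theta F_k,\qquad \Phi_2=\overline F_{k+1}\overline F_k\theta
$$
on $O_\Lambda$. They are deformable and preserve tilting modules. No entry of $\Upsilon(\lambda)$ is congruent to $k+1$ modulo $e+1$, so $\overline F_{k+1}$ can only raise the entry just raised by $\overline F_k$. Hence
$$
[\Phi_2\Delta^\lambda]=\sum_{r:\ \lambda_r\equiv k}[\Delta^{\Upsilon(\lambda)+2\epsilon_r}]
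=\sum_{r:\ \lambda_r\equiv k}[\Delta^{\Upsilon(\lambda+\epsilon_r)}]=[\Phi_1\Delta^\lambda].
$$
By Proposition \ref{p:rigid}, the functors $\Phi_1$ and $\Phi_2$ are isomorphic on every $O[\Gamma]$. This is all that is needed for the category $\bfA$.

To pass to the whole block, exhaust $\Lambda$ by finite ideals $\Gamma_1\subset\Gamma_2\subset\cdots$. The set $I_n$ of isomorphisms $\Phi_1\to\Phi_2$ on $O[\Gamma_n]$ is a torsor under the units of the finite dimensional algebra $D_n=\End(\Phi_1|_{O[\Gamma_n]})$. For fixed $n$, the images of $D_j\to D_n$ stabilize as $j$ grows. A surjection of finite dimensional algebras is surjective on units, so the images of $I_j\to I_n$ stabilize too. Hence $\varprojlim I_n$ is nonempty, and $\Phi_1\simeq\Phi_2$ on $O_\Lambda$. Taking adjoints gives the isomorphism for $E_k$. Both isomorphisms restrict to the parabolic subcategories.

It remains to treat $\bfA$. Put $\beta=\overline c(\Upsilon(\rho_\nu))$. It lies in $Q^+_{e+1}$ because $\Upsilon(x)\geqslant x$ for $x>0$. Changing one entry at a time, we find
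$$
\overline c(\Upsilon(\lambda))=\beta+\phi(c(\lambda)).
$$
The roots $\overline\alpha_k$ and $\overline\alpha_{k+1}$ have the same coefficient in $\phi(\alpha)$. So a weight of content $\beta+\phi(\alpha)$ has as many entries congruent to $k+1$ as $\Upsilon(\rho_\nu)$, namely none. It therefore lies in the image of $\Upsilon$. Since $\phi$ is injective and $\Upsilon$ preserves signs, $\Upsilon$ maps $\Gamma_\alpha^\nu$ bijectively onto $\overline\Gamma^{\,\nu}_{\beta+\phi(\alpha)}$. This proves the last assertion. \qed

\section{Graded lifts}\label{s:gr}

\subsection{The two factors of $F_k$}

From now on we fix an orbit $\Lambda$ on which $F_k$ is nonzero. Let $\lambda$ run over $\Lambda$ and let $r$ run over the indices with $\lambda_r\equiv k$. The weights $\lambda+\epsilon_r$ form an orbit $\Lambda'$. The weights $\xi=\Upsilon(\lambda)+\epsilon_r$ form an orbit $\Xi$ for $e+1$. Define
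$$
\Lambda\xleftarrow{\ p\ }\Xi\xrightarrow{\ p'\ }\Lambda',\qquad p(\xi)=\lambda,\quad p'(\xi)=\lambda+\epsilon_r .
$$
These maps round each entry down, respectively up, to the image of $\Upsilon$, and then apply $\Upsilon^{-1}$. So they are $W$-equivariant and preserve antidominance. They are thus the natural projections of $W/W_\Xi$ to $W/W_\Lambda$ and $W/W_{\Lambda'}$, and we have $W_\Xi=W_\Lambda\cap W_{\Lambda'}$. In particular, $p$ preserves the order and has finite fibres. The fibre over $\lambda$ has a least element $s(\lambda)$, which satisfies $w_{s(\lambda)}=w_\lambda$.

Consider the functors
$$
T=\theta^{-1}\overline E_k\colon\overline O_\Xi\to O_\Lambda,\qquad
T'=\theta^{-1}\overline F_{k+1}\colon\overline O_\Xi\to O_{\Lambda'}
$$
and their biadjoints $T^*=\overline F_k\theta$ and $T'^*=\overline E_{k+1}\theta$. Theorem \ref{t:dec} says that
\begin{equation}\label{e:F}
F_k\simeq T'T^*.
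\end{equation}
By Proposition \ref{p:EF} and the preservation of dual Verma flags, we have
\begin{equation}\label{e:T}
T\Delta^\xi\simeq\Delta^{p(\xi)},\qquad T\nabla^\xi\simeq\nabla^{p(\xi)},\qquad
[T^*\Delta^\lambda]=\sum_{p(\xi)=\lambda}[\Delta^\xi].
\end{equation}
The same formulas hold for $T'$ and $p'$. Everything we prove for $T$ holds for $T'$ with the same proof. We omit the bar over categories attached to ideals of $\Xi$.

Part $(a)$ of the next lemma is the classical property of translation onto a wall.

\begin{lem}\label{l:simple}
$(a)$ We have $TL^{s(\lambda)}\simeq L^\lambda$, and $T$ kills the other simple modules.

$(b)$ The map $\Ext^1(L^{s(\lambda_1)},L^{s(\lambda_2)})\to\Ext^1(L^{\lambda_1},L^{\lambda_2})$ induced by $T$ is injective.
\end{lem}

\begin{proof}
By \eqref{e:T}, the module $TL^\xi$ is the image of a map $\Delta^\lambda\to\nabla^\lambda$, where $\lambda=p(\xi)$. So it is $L^\lambda$ or zero. If $\xi\ne s(\lambda)$, then $T$ turns the proper inclusion $\Delta^{s(\lambda)}\subset\Delta^\xi$ into an isomorphism, and hence $TL^\xi=0$. Since $L^\lambda$ occurs in $T\Delta^{s(\lambda)}$, it is the image of some simple module. This module can only be $L^{s(\lambda)}$. This proves $(a)$.

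A nonsplit extension $M$ of two simple modules is a quotient of a Verma module or a submodule of a dual Verma module. By \eqref{e:T} so is $TM$. Hence $TM$ is indecomposable, which proves $(b)$.
\end{proof}

\subsection{The grading of a block}

The Koszul grading of a block is the reduction of a grading of its deformation. More precisely, the following holds.

\begin{prop}[{\cite{F3}, \cite[Sec.~4 and proof of Lem.~5.10]{SVV}}]\label{p:grading}
Let $\Gamma$ be a finite ideal in any orbit. There is a graded $\bbC[t]$-algebra $\scrA$, free of finite rank and with $\deg t=2$, such that
$$
O_R[\Gamma]\simeq\Mod(R\otimes_{\bbC[t]}\scrA)
$$
as $R$-linear categories, and such that $\scrA/t\scrA$ is basic and Koszul. \qed
\end{prop}

The algebra $\scrA$ comes from the graded endomorphism algebra of the Braden--MacPherson sheaves on the moment graph of $\Gamma$, by restriction to our line of deformation. An algebra for $\Gamma$ yields one for each smaller ideal, by killing the idempotents outside that ideal. We grade $O[\Gamma]$ by means of $\scrA/t\scrA$.

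\subsection{The graded lift of $T$}

We use the familiar device of recovering a grading from the eigenvalues of an automorphism.

\begin{prop}\label{p:lift}
Let $\Gamma\subset\Lambda$ be a finite ideal and put $\Sigma=p^{-1}(\Gamma)$. Then $T\colon O[\Sigma]\to O[\Gamma]$ is isomorphic to the tensor product with a graded bimodule.
\end{prop}

\begin{proof}
Write $O[\Sigma]=\Mod(A)$ and $O[\Gamma]=\Mod(B)$, with $A$ and $B$ graded as above. Then $T=M\otimes_A\bullet$ for a finite dimensional bimodule $M$. Let $\sigma$ be the automorphism that multiplies elements of degree $n$ by $2^n$. It acts on $A$ and $B$. By Proposition \ref{p:grading} it also acts on their deformations, with $\sigma(t)=4t$.

Twisting modules by $\sigma$ gives autoequivalences $\sigma^*$ of $O_R[\Sigma]$ and $O_R[\Gamma]$. They fix each simple module up to isomorphism, hence also each Verma and dual Verma module. Let $T_R$ be a deformation of $T$. The functor $\sigma^*T_R(\sigma^*)^{-1}$ is exact, and it is $R$-linear because the two twists of $R$ cancel. By Proposition \ref{p:rigid} with $m=1$, it is isomorphic to $T_R$.

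Reducing modulo $t$, we obtain a linear automorphism $\sigma_M$ of $M$ such that
$$
\sigma_M(yvx)=\sigma(y)\,\sigma_M(v)\,\sigma(x),\qquad y\in B,\ v\in M,\ x\in A.
$$
An element of degree $n$ in $A$ or $B$ sends the generalized $z$-eigenspace of $\sigma_M$ into the generalized $2^nz$-eigenspace. So we grade $M$ by placing the generalized $z$-eigenspace in degree $\lfloor\log_2|z|\rfloor$.
\end{proof}

\section{Koszul duality}\label{s:K}

\subsection{Koszul dual functors}

In this subsection all algebras are finite dimensional, basic, Koszul and of finite global dimension. We write $D^b(A)$ for the bounded derived category of finite dimensional graded $A$-modules. The Koszul dual of $A$ is $A^!=\Ext^*_A(A_0,A_0)^{\op}$. Its components of degrees $0$ and $1$ are $A_0$ and $A_1^*$.

By \cite[Sec.~2.12]{BGS} there is an equivalence $\calK\colon D^b(A)\to D^b(A^!)$ with
\begin{equation}\label{e:shift}
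\calK(M\langle-n\rangle)=\calK(M)\langle n\rangle[n].
\end{equation}
Its inverse sends a graded module $X$ to the complex of injective modules $\Hom_{A_0}(A,X)$. The $n$th term is $\Hom_{A_0}(A,X_n)$, with socle in degree $-n$. The differential is
$$
(dg)(x)=\sum_jv_j^*\,g(v_jx),
$$
where $(v_j)$ and $(v_j^*)$ are dual bases of $A_1$ and $A^!_1$. For a complex $X$ one takes the total complex. A functor $\Phi$ is \emph{Koszul dual} to $\Psi$ if $\calK\Phi\simeq\Psi\calK$.

The next lemma expresses the functoriality of this construction. It is a variant of \cite[Thm.~28]{MOS} and of \cite[Sec.~4.5]{M1}.

\begin{lem}\label{l:dual}
Let $\Phi$ be an exact functor given by a graded $(B,A)$-bimodule. Assume that $\Phi(A_0)$ is isomorphic to a direct summand of the graded module $B_0$, and that $\Phi$ sends each simple module to a simple module or to zero. Let $\tau\colon A^!\to B^!$ be the homomorphism induced by $\Phi$, which need not be unital. Then

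$(a)$ the derived right adjoint of $\Phi$ is Koszul dual to $X\mapsto\tau(1)X$;

$(b)$ the functor $\Phi$ is Koszul dual to $B^!\tau(1)\otimes^L_{A^!}\bullet$.
\end{lem}

\begin{proof}
Let $f\in A_0$ be the sum of the primitive idempotents of the simple modules not killed by $\Phi$. As a graded right module, our bimodule is projective with head $fA_0$, so it is $fA$. The left action is then given by a graded homomorphism $\psi\colon B\to fAf$. This homomorphism identifies $\tau(1)B_0$ with $fA_0$ and kills $1-\tau(1)$. In degree one, $\tau$ is the transpose of $\psi$.

The right adjoint of $\Phi$ is $\Hom_B(fA,\bullet)$. Applying it to the complex of injectives $\calK^{-1}(X)$, we get
$$
\Hom_B\bigl(fA,\Hom_{B_0}(B,X)\bigr)=\Hom_{B_0}(fA,X)=\Hom_{A_0}(A,\tau(1)X),
$$
naturally in $X$. The differentials agree because $\sum_ju_j^*\otimes\psi(u_j)=\sum_j\tau(v_j^*)\otimes v_j$, where $(u_j)$ is a basis of $B_1$. This proves $(a)$. Taking left adjoints gives $(b)$.
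\end{proof}

\subsection{The positive level}

In this subsection $\Lambda$ may be any orbit. Fix a dominant integral weight $o_+$ of positive level whose stabilizer for the dot action is $\mathfrak S_{\nu_1}\times\dots\times\mathfrak S_{\nu_l}$. Let $O_+^\Lambda$ be the parabolic subcategory of type $W_\Lambda$ in the block of $o_+$. Up to a rotation of the Dynkin diagram, it is a summand of the category denoted by $O^\mu_{\nu,+}$ in \cite{M1}.

The simple modules of $O^\Lambda_+$ have highest weights $w_\lambda^{-1}\cdot o_+$ for $\lambda\in\Lambda^\nu$. They have finitely generated projective covers $P_+^\lambda$, see \cite[Sec.~3]{SVV}. For a finite ideal $\Gamma\subset\Lambda$ put
$$
C_\Gamma=\End\Bigl(\bigoplus_{\lambda\in\Gamma^\nu}P_+^\lambda\Bigr)^{\op},\qquad O_+[\Gamma]=\Mod(C_\Gamma).
$$
This is the Serre quotient of $O_+^\Lambda$ in which the simple modules labelled by $\Gamma^\nu$ survive. By definition, $\bfA_+[\alpha]=O_+[\Gamma_\alpha]$.

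At negative level we have $O^\nu[\Gamma]=\Mod(A_\Gamma)$, where $A_\Gamma$ is the quotient of $\scrA/t\scrA$ by the idempotents outside $\Gamma^\nu$.

\begin{thm}[{\cite[Thm.~3.12]{SVV}}]\label{t:SVV}
The algebra $A_\Gamma$ is Koszul. There is an isomorphism $C_\Gamma\simeq A_\Gamma^!$ that matches the idempotents labelled by each $\lambda\in\Gamma^\nu$. \qed
\end{thm}

The quotient grading of $A_\Gamma$ is generated in degrees $0$ and $1$. Any two such gradings are isomorphic, so it is a Koszul grading.

If $\Gamma\subset\widehat\Gamma$, the $\Ext$ groups in $O^\nu[\Gamma]$ and $O^\nu[\widehat\Gamma]$ agree. Hence $C_\Gamma$ and $A^!_\Gamma$ are cut out of $C_{\widehat\Gamma}$ and $A^!_{\widehat\Gamma}$ by the same idempotent $1_\Gamma$, and an isomorphism for $\widehat\Gamma$ restricts to one for $\Gamma$. This is also how one passes from the principal ideals of \cite[Thm.~3.12]{SVV} to arbitrary ones, see \cite[Sec.~2]{SVV}.

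\subsection{Zuckerman functors}\label{s:zuc}

We return to the orbits $\Lambda$, $\Xi$, $\Lambda'$. Fix finite ideals $\Gamma\subset\Lambda$ and $\Gamma'\subset\Lambda'$ such that $F_k$ maps $O[\Gamma]$ to $O[\Gamma']$. Equivalently,
$$
\Sigma:=p^{-1}(\Gamma)\ \subset\ \Sigma':=p'^{-1}(\Gamma').
$$

Since $W_\Xi\subset W_\Lambda$, the category $O_+^\Lambda$ is a Serre subcategory of $O_+^\Xi$. The label $\lambda$ in the former is the label $s(\lambda)$ in the latter. Passing to the largest quotient in $O_+^\Lambda$ sends $P_+^{s(\lambda)}$ to $P_+^\lambda$ for $\lambda\in\Lambda^\nu$, and kills the other indecomposable projectives. This gives a surjection
$$
\pi\colon C_\Sigma\to C_\Gamma .
$$
Its kernel consists of the maps that factor through a finite sum of modules $P_+^\eta$ with $\eta\in\Xi^\nu\setminus s(\Lambda^\nu)$.

Restriction along $\pi$ is the \emph{parabolic inclusion} $\inc$. Its left adjoint is the \emph{parabolic truncation} $\tr$. Define $\pi'$, $\inc'$, $\tr'$ in the same way for $\Sigma'$ and $\Gamma'$. Let $a\colon O_+[\Sigma']\to O_+[\Sigma]$ be the quotient functor $X\mapsto1_\Sigma X$, and let $b$ be its left adjoint. The \emph{Zuckerman functors} are the compositions
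$$
\Zuc_k^+\colon\ O_+[\Gamma]\xrightarrow{\inc}O_+[\Sigma]\xrightarrow{\ b\ }O_+[\Sigma']\xrightarrow{\tr'}O_+[\Gamma'],
$$
$$
\Zuc_k^-\colon\ O_+[\Gamma']\xrightarrow{\inc'}O_+[\Sigma']\xrightarrow{\ a\ }O_+[\Sigma]\xrightarrow{\ \tr\ }O_+[\Gamma].
$$
We keep these names on graded derived categories, where $b$, $\tr$ and $\tr'$ are replaced by their left derived functors.

Let us compare this with \cite{M1} when $\Gamma=\Gamma_\alpha$ and $\Gamma'=\Gamma_{\alpha+\alpha_k}$. Then $\Sigma'$ is the set of weights in $\Xi$ with positive entries, so $O^\nu[\Sigma']=\overline\bfA^\nu[\beta+\phi(\alpha)+\overline\alpha_k]$. The ideal $\Sigma$ consists of the weights whose entries are at least $\Upsilon(1)$. If $k\ne0$, then $\Upsilon(1)=1$, so $\Sigma=\Sigma'$ and $a$, $b$ are identities. If $k=0$, then $\Sigma$ is obtained from $\Sigma'$ by removing the weights with an entry equal to $1$. In both cases we recover the definitions of \cite[Secs.~4.9, 4.11]{M1}.

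\subsection{The action of $T$ on extensions}

The functor $T\colon O^\nu[\Sigma]\to O^\nu[\Gamma]$ induces a unital graded homomorphism $\tau\colon A^!_\Sigma\to A^!_\Gamma$, by Lemma \ref{l:simple}$(a)$. Comparing $\Ext$ algebras through translation functors is a method of \cite{Bac} and \cite{SVV}. Here a dimension count suffices.

The kernel of $\pi$ is finite dimensional, so finitely many weights $\eta\notin s(\Lambda^\nu)$ suffice to factor all its elements as in Section \ref{s:zuc}. Choose a finite ideal $\widehat\Sigma\supset\Sigma'$ containing these weights and the analogous weights for $\pi'$. Fix an isomorphism as in Theorem \ref{t:SVV} for $\widehat\Sigma$. By restriction it identifies
$$
C_\Sigma=A^!_\Sigma,\qquad C_{\Sigma'}=A^!_{\Sigma'} .
$$

\begin{lem}\label{l:ext}
We have $\tau=\iota\circ\pi$ for an isomorphism $\iota\colon C_\Gamma\to A^!_\Gamma$.
\end{lem}

\begin{proof}
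The functor $T$ also induces a homomorphism on $A^!_{\widehat\Sigma}$, which extends $\tau$. It kills the idempotents of the weights $\eta\notin s(\Lambda^\nu)$, by Lemma \ref{l:simple}$(a)$ and because $T$ preserves the parabolic categories. Hence $\tau$ vanishes on $\ker\pi$. So $\tau=\iota\circ\pi$ for a homomorphism $\iota$ that matches the primitive idempotents.

The algebras $A^!_\Sigma$ and $A^!_\Gamma$ are generated in degrees $0$ and $1$. So the space $\rad/\rad^2$ of $C_\Gamma$ is a quotient of
$$
\bigoplus_{\lambda_1,\lambda_2\in\Gamma^\nu}\Ext^1(L^{s(\lambda_1)},L^{s(\lambda_2)}),
$$
and the space $\rad/\rad^2$ of $A^!_\Gamma$ is its component of degree one. Passing to a Serre subcategory does not change $\Ext^1$. Thus Lemma \ref{l:simple}$(b)$ shows that $\iota$ is injective on $\rad/\rad^2$.

By Theorem \ref{t:SVV}, the finite dimensional algebras $C_\Gamma$ and $A_\Gamma^!$ are abstractly isomorphic. Therefore $\iota$ is bijective on $\rad/\rad^2$. It is then surjective, and so it is bijective.
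\end{proof}

We identify $C_\Gamma=A^!_\Gamma$ by $\iota$, and likewise $C_{\Gamma'}=A^!_{\Gamma'}$. Then $T$ and $T'$ induce $\pi$ and $\pi'$. In particular, the gradings of $C_\Gamma$ and $C_{\Gamma'}$ are the quotient gradings.

\subsection{The Koszul dual functors in the category $O$}

\begin{thm}\label{t:O}
Let $\Gamma$, $\Gamma'$ be as in Section \ref{s:zuc}. The functor $F_k\colon O^\nu[\Gamma]\to O^\nu[\Gamma']$ has a graded lift $\widetilde F_k$ that is Koszul dual to $\Zuc_k^+$. The derived right adjoint of $\widetilde F_k$ is Koszul dual to $\Zuc_k^-$.
\end{thm}

\begin{proof}
Give $O[\Sigma]$ the grading inherited from $O[\Sigma']$. Proposition \ref{p:lift} gives, by restriction, a graded lift $\widetilde T$ of $T\colon O^\nu[\Sigma]\to O^\nu[\Gamma]$. We first normalize it.

Place the simple modules in degree zero and write $\widetilde TL^{s(\lambda)}=L^\lambda\langle n_\lambda\rangle$. Suppose that $\Ext^1(L^{\lambda_1},L^{\lambda_2})\ne0$. By Lemma \ref{l:ext}, some graded extension of $L^{s(\lambda_1)}$ by $L^{s(\lambda_2)}\langle1\rangle$ has a nonsplit image under $\widetilde T$. Over a Koszul algebra, a nonsplit extension of simple modules has its socle one degree above its head. Hence $n_{\lambda_1}=n_{\lambda_2}$. So $n_\lambda$ is constant on each indecomposable factor of $A_\Gamma$. Shifting $\widetilde T$ on each factor, we may assume that all $n_\lambda$ are zero. We define $\widetilde T'$ in the same way.

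By \eqref{e:T}, the functor $T^*$ maps $O^\nu[\Gamma]$ to $O^\nu[\Sigma]$. So the right adjoint $\widetilde T^*$ of $\widetilde T$ is a graded lift of $T^*$, and it is exact. The same holds for $\widetilde T'^*$. Let $i$ be the graded inclusion of $O^\nu[\Sigma]$ in $O^\nu[\Sigma']$, and let $i^!$ be its right adjoint.

Lemma \ref{l:dual} applies to $\widetilde T$, $i$ and $\widetilde T'$. The induced homomorphisms are $\pi$, the inclusion $C_\Sigma\subset C_{\Sigma'}$, and $\pi'$. We obtain the following table.
$$
\begin{array}{c|cccccc}
\text{functor}&\widetilde T&\widetilde T^*&i&Ri^!&\widetilde T'&\widetilde T'^*\\ \hline
\text{Koszul dual}&\tr&\inc&b&a&\tr'&\inc'
\end{array}
$$
By \eqref{e:F}, the functor $\widetilde F_k=\widetilde T'\,i\,\widetilde T^*$ is a graded lift of $F_k$. It is Koszul dual to $\tr'\circ b\circ\inc=\Zuc_k^+$.

Since $T$ and $T^*$ are biadjoint, the right adjoint of $F_k$ is $T\,i^!\,T'^*$. We grade it as $\widetilde T\,i^!\,\widetilde T'^*$. This is the grading meant in the statement; we do not claim that the adjunction morphisms have degree zero. The functor $\widetilde T$ is exact, and $\widetilde T'^*$ is exact and preserves injectives. So the derived functor is $\widetilde T\circ Ri^!\circ\widetilde T'^*$. It is Koszul dual to $\tr\circ a\circ\inc'=\Zuc_k^-$.
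\end{proof}

\begin{rk}
Let $n\not\equiv k$ modulo $e$, and let $\Gamma$, $\Gamma'$ consist of the weights with all entries greater than $n$. Then $\Sigma=\Sigma'$, and the right adjoint of $F_k$ is the restriction of $E_k$. Each Zuckerman functor is an inclusion followed by a truncation. These ideals exhaust $\Lambda$ and $\Lambda'$ as $n\to-\infty$.
\end{rk}

\subsection{Proof of Theorem \ref{t:main}}

If one of the two categories is zero, there is nothing to prove. Otherwise apply Theorem \ref{t:O} to $\Gamma=\Gamma_\alpha$ and $\Gamma'=\Gamma_{\alpha+\alpha_k}$. This gives $(a)$.

For $(b)$, recall that $E_k$ is defined on $\bfA$ as the left adjoint of $F_k$. If $k\ne0$, then $\Sigma=\Sigma'$ and both adjoints are $TT'^*$. If $\nu_r>|\alpha|$ for all $r$, then the functors $E_k$ and $F_k$ between $\bfA^\nu[\alpha]$ and $\bfA^\nu[\alpha+\alpha_k]$ are biadjoint by \cite[Lem.~7.6]{RSVV}. In either case $E_k$ is exact and is right adjoint to $F_k$. Thus $\widetilde E_k=\widetilde T\,i^!\,\widetilde T'^*$ is an exact graded lift of $E_k$. By the proof of Theorem \ref{t:O}, it is Koszul dual to $\Zuc_k^-$. \qed

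\begin{rk}\label{r:shift}
By \eqref{e:shift}, the graded lifts $\widetilde F_k\langle-n\rangle$ and $\widetilde E_k\langle-n\rangle$ are Koszul dual to $\Zuc_k^+\langle n\rangle[n]$ and $\Zuc_k^-\langle n\rangle[n]$, for every integer $n$. The shifted functors of \cite{M1} correspond to $n=\mu_{k+1}$ for $F_k$ and to $n=\mu_k-1$ for $E_k$. Here $\mu_j$ is the number of entries congruent to $j$ in a weight of $\Lambda$. Only the grading shift is displayed in \cite{M1}. The cohomological shift that accompanies it is forced by \eqref{e:shift}.
\end{rk}

\begin{thebibliography}{RSVV}

\bibitem[Bac]{Bac} E.~Backelin, \emph{Koszul duality for parabolic and singular category $\calO$}, Represent. Theory 3 (1999), 139--152.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996), 473--527.

\bibitem[BG]{BG} J.~Bernstein, S.~Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. 41 (1980), 245--285.

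\bibitem[F06]{F2} P.~Fiebig, \emph{The combinatorics of category $\calO$ over symmetrizable Kac--Moody algebras}, Transform. Groups 11 (2006), 29--49.

\bibitem[F08]{F3} P.~Fiebig, \emph{Sheaves on moment graphs and a generalization of Verma flags}, Adv. Math. 217 (2008), 683--712.

\bibitem[KK]{KK} V.~Kac, D.~Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979), 97--108.

\bibitem[M1]{M1} R.~Maksimau, \emph{Affine category O, Koszul duality and Zuckerman functors}, arXiv:2007.11267.

\bibitem[M2]{M2} R.~Maksimau, \emph{Categorical representations and KLR algebras}, arXiv:1901.11026.

\bibitem[MOS]{MOS} V.~Mazorchuk, S.~Ovsienko, C.~Stroppel, \emph{Quadratic duals, Koszul dual functors, and applications}, Trans. Amer. Math. Soc. 361 (2009), 1129--1172.

\bibitem[RSVV]{RSVV} R.~Rouquier, P.~Shan, M.~Varagnolo, E.~Vasserot, \emph{Categorifications and cyclotomic rational double affine Hecke algebras}, Invent. Math. 204 (2016), 671--786.

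\bibitem[RH]{RH} S.~Ryom-Hansen, \emph{Koszul duality of translation- and Zuckerman functors}, J. Lie Theory 14 (2004), 151--163.

\bibitem[SVV]{SVV} P.~Shan, M.~Varagnolo, E.~Vasserot, \emph{Koszul duality of affine Kac--Moody algebras and cyclotomic rational double affine Hecke algebras}, Adv. Math. 262 (2014), 370--435.

\bibitem[Soe]{Soe} W.~Soergel, \emph{Kategorie $\calO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990), 421--445.

\bibitem[Str]{Str} C.~Stroppel, \emph{TQFT with corners and tilting functors in the Kac--Moody case}, arXiv:math/0605103.

\end{thebibliography}

\end{document}
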